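\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Lifting divisors on an arbitrary chain of loops]{Lifting Divisors with Imposed Ramifications\\ on an Arbitrary Chain of Loops}
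\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over a non-archimedean field whose skeleton $\G$ is a chain of loops with arbitrary edge lengths. We prove that a divisor class on $\G$ with ramification imposed at both ends of the chain lifts to $C$ with that ramification whenever it lies on a component of the expected dimension. The dimension hypothesis is necessary. This removes the genericity assumption from the lifting theorems of Cartwright--Jensen--Payne and He, and answers the regeneration question of the former for all chains of loops. On a $k$-gonal chain we prove that every divisor class lifts with its splitting type, which settles a conjecture of Cook-Powell and Jensen.
\end{abstract}
\maketitle

\section{Introduction}

Chains of loops serve as tropical models for general curves \cite{CDPR} and, when their edge lengths are suitably special, for general curves of fixed gonality \cite{JR,CPJ2}. Special divisors on a curve specialize to special divisors on its skeleton. The lifting problem asks which divisors on the skeleton arise in this way.

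Let $K$ be a complete, algebraically closed non-archimedean field with nontrivial value group $G$. Let $\G$ be a chain of $g$ loops, with or without bridges, with torsion orders $m_1,\dots,m_g$ (see \S\ref{chains}), leftmost vertex $P$ and rightmost vertex $Q$. Let $C$ be a smooth projective curve of genus $g$ over $K$ with skeleton $\G$, and let $\cP,\cQ\in C(K)$ specialize to $P,Q$. The chain is \textbf{generic} if every $m_j$ is zero or exceeds $2g-2$. For generic chains, Cartwright, Jensen and Payne \cite{CJP} proved that $\Trop(W^r_d(C))=W^r_d(\G)$, and He \cite{He} extended this to divisors with ramification imposed at $Q$. Three problems go beyond these theorems.
\begin{itemize}
\item Without genericity, does a class lift as soon as the tropical locus has the expected local dimension there? This is asked for all graphs in \cite[Question 1.5]{CJP}.
\item When does a class lift together with the ranks of all its twists by two marked points? This is asked at the end of \cite{Pf2}.
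\item Do splitting type loci on a $k$-gonal chain lift? This is \cite[Conjecture 1.7]{CPJ2}.
\end{itemize}

We use Pflueger's transmission loci \cite{Pf2,Pf3} to impose ramification at two points. Let $\Sigma_0$ be the group of permutations of $\mZ$ with finitely many inversions. For $k\ge2$, let $\Sigma_k$ be the group of permutations satisfying $\tau(n+k)=\tau(n)+k$. For $\tau\in\Sigma_k$, let $\inv_k(\tau)$ be the number of inversions up to translation by $(k,k)$, and put
$$s_\tau(a,b)=\#\{n\ge b:\tau(n)\le a\},\qquad d=g+\#\{n\ge0:\tau(n)<0\}-\#\{n<0:\tau(n)\ge0\}.$$
The \textbf{transmission loci} of $\tau$ are
\begin{align*}
W^\tau(C)&=\{\cL\in\Pic^d(C): h^0(\cL+a\cP-b\cQ)\ge s_\tau(a,b)\text{ for all }a,b\in\mZ\},\\
W^\tau(\G)&=\{D\in\Pic^d(\G): r(D+aP-bQ)+1\ge s_\tau(a,b)\text{ for all }a,b\in\mZ\}.
\end{align*}
The second is a finite union of real tori. Those that are maximal under inclusion are called its \textbf{maximal tori}.

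\begin{thm}\label{main}
Let $\G$ be any chain of loops and let $(C,\cP,\cQ)$ be as above. Let $k=0$, or let $k\ge2$ satisfy $k\cP\sim k\cQ$. Let $\tau\in\Sigma_k$ and let $T$ be a maximal torus of $W^\tau(\G)$.
\begin{enumerate}
\item We have $\dim T\ge g-\inv_k(\tau)$.
\item If equality holds, then every $G$-rational class in $T$ lifts to a class in $W^\tau(C)$. If moreover $T$ is a point, the lift is unique.
\item If $k=0$ and the inequality is strict, then for some choice of $(C,\cP,\cQ)$ a general class in $T$ does not lift to $W^\tau(C)$.
\end{enumerate}
\end{thm}

For a Schubert index $\alpha=(\alpha_0\le\dots\le\alpha_r)$, let $W^{r,\alpha}_d(\G,Q)$ be the set of classes of degree $d$ with $r(D-(\alpha_i+i)Q)\ge r-i$ for all $i$, and define $W^{r,\alpha}_d(C,\cQ)$ likewise.

\begin{cor}\label{onepoint}
Let $\G$ be any chain of loops and let $g-d+r\ge0$. If $W^{r,\alpha}_d(\G,Q)$ has local dimension $\rho(g,r,d)-\sum\alpha_i$ at a $G$-rational class $D$, then $D$ lifts to $W^{r,\alpha}_d(C,\cQ)$.
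\end{cor}

The case $\alpha=0$ answers \cite[Question 1.5]{CJP} for all chains of loops, and the case of a generic chain is the main theorem of \cite{He}. Together with \cite[Theorem 1.3]{Pf1}, Theorem \ref{main} shows that the conclusion of He's theorem holds for all $C,\cQ,r,d,\alpha$ if and only if $m_j=0$ or $m_j>j$ for each $j\ge2$. For the second problem we obtain the following.

\begin{cor}\label{exact}
Suppose that $m_1=\dots=m_g=k$ and $k\cP\sim k\cQ$, where $k=0$ is allowed. Then every $G$-rational class $D$ on $\G$ has a lift $\cL$ with $r(\cL+a\cP+b\cQ)=r(D+aP+bQ)$ for all $a,b\in\mZ$.
\end{cor}

A pencil of degree $k$ usually has no point of total ramification, so the third problem needs a further argument. For $2\le k\le g$, call $\G$ \textbf{$k$-gonal} if $m_j=k$ for $k\le j\le g-k+1$ and each remaining $m_j$ is zero or at least $k$. The chain of \cite{CPJ2} is the one whose remaining $m_j$ are zero. Its distinguished $g^1_k$ is $H=kw_{g-k+1}$, where $w_j$ is the right vertex of the $j$th loop.

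\begin{thm}\label{splitting}
Let $\G$ be $k$-gonal, and let $f\colon C\to\mathbb P^1$ be a morphism of degree $k$ whose fiber class $\cH$ specializes to $H$. (This is automatic if $g\ge 2k-1$.) Then every $G$-rational class $D$ on $\G$ has a lift $\cL$ with
$$r(\cL+m\cH)=r(D+mH)\quad\text{for all }m\in\mZ.$$
In particular, $\Trop(W^r_d(C))=W^r_d(\G)$ for all $r$ and $d$.
\end{thm}

For $\mu\in\mZ^k$, the \textbf{splitting type locus} $\overline W{}^\mu(C)$ consists of the classes of degree $g-1+\sum(\mu_i+1)$ with $r(\cL+m\cH)+1\ge\sum_i\max(0,\mu_i+m+1)$ for all $m$. The locus $\overline W{}^\mu(\G)$ is defined likewise. Put $|\mu|=\sum_{i,j}\max(0,\mu_j-\mu_i-1)$.

\begin{cor}[{\cite[Conjecture 1.7]{CPJ2}}]\label{conj}
In Theorem \ref{splitting}, let $\G$ be the chain of \cite{CPJ2}. Then $\Trop\colon\overline W{}^\mu(C)^\an\to\overline W{}^\mu(\G)$ is surjective for every $\mu$, and it is bijective if $g=|\mu|$.
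\end{cor}

As recorded in \cite{CPJ2}, surjectivity for the maximal splitting types follows from \cite{JR,CPJ1}. The regeneration theorems of \cite{LLV,Agg} are counterparts of our results for chains of elliptic curves, and we do not use them. As in \cite{CJP}, the lifts can be found over any complete field with infinite residue field (Proposition \ref{descent}). We do not determine which classes on a torus of excess dimension lift to a given curve.

Here is the strategy. From \cite{CJP} we take the idea of cutting out a Brill--Noether locus locally by translates of the theta divisor, and from \cite{He} the idea of lifting inside a larger locus that is already known to lift. In those papers the existence of a lift rests on the cohomology class of $W^r_d(C)$. We use no global count, and instead add one loop at a time. A maximal torus $T$ is defined by fixing a point on some of the loops. Freeing the last of these gives a maximal torus $T^-$ for weaker rank conditions, which lifts by induction. One more theta equation on the lift of $T^-$ restores one of the missing conditions, and an elementary property of base points forces the others. Section \ref{local} constructs the theta equations and Section \ref{step} proves the inductive step. Theorems \ref{main} and \ref{splitting} are deduced in Sections \ref{twopoints} and \ref{pencils}.

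\subsection*{Conventions}
The valuation ring of $K$ is $R$ and its residue field is $\kappa$. There is no assumption on the characteristic of $K$ or $\kappa$. Points and divisors on $C$ are written in calligraphic letters, and their specializations in ordinary letters. A class on $\G$ is $G$-rational if it is represented by a divisor supported at points whose distances to the vertices lie in $G$. We write $h(D)=r(D)+1$. Loci in $\Pic(C)$ carry their reduced structure.

\section{Preliminaries}

\subsection{Special divisors on an arbitrary chain of loops}\label{chains}
The graph $\G$ consists of circles $\gamma_1,\dots,\gamma_g$ of lengths $\ell_1,\dots,\ell_g$. Each $\gamma_j$ has two distinct vertices $v_j,w_j$, and $w_j$ is joined to $v_{j+1}$ by a bridge of length at least zero. Thus $P=v_1$ and $Q=w_g$. Let $\delta_j=w_j-v_j\in\Pic^0(\gamma_j)\cong\mathbb R/\ell_j\mZ$. The \textbf{torsion order} $m_j$ is the order of $\delta_j$, taken to be $0$ if the order is infinite. Note that $\delta_j\neq0$.

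Let $\pi_j\colon\G\to\gamma_j$ be the retraction. For a class $D$ of degree $d$ put
$$x_j(D)=\pi_j(D)-(d-g+j)v_j-(g-j)w_j\in\Pic^0(\gamma_j).$$
These coordinates identify $\Pic^d(\G)$ with $\prod_j\Pic^0(\gamma_j)$ by \cite[\S3]{Pf1}. For a point $y\in\G$,
\begin{equation}\label{shift}
x_j(D+y)=x_j(D)+(\pi_j(y)-v_j).
\end{equation}
A \textbf{coordinate torus} $T\subset\Pic^d(\G)$ is obtained by fixing the coordinates $x_j$ for $j$ in a set $J(T)$. We write $x_j(T)$ for the fixed values.

Define $h_0(D)=\max(0,\deg D-g+1)$ and, for $1\le j\le g$,
\begin{equation}\label{rec}
h_j(D)=\begin{cases}h_{j-1}(D)&\text{if }x_j(D)\ne0,\\
\min\{h_{j-1}(D-Q)+1,\ h_{j-1}(D+Q)\}&\text{if }x_j(D)=0.\end{cases}
\end{equation}

\begin{prop}[Pflueger]\label{rank}
We have $h(D)=h_g(D)$, and $W^r_d(\G)$ is a finite union of coordinate tori with $G$-rational fixed coordinates.
\end{prop}

This is \cite[Theorem 1.4]{Pf1}, written one loop at a time. To compare notation, write $D\sim\sum\langle\xi_j\rangle_j+(d-g)w_g$ as in that paper. Then $x_j(D+nQ)=0$ exactly when $\langle\xi_j\rangle_j=\langle g-1-d-n\rangle_j$. The box $(x,y)$ with $x-y=g-1-d-n$ records the inequality $h(D+nQ)\ge y$. Pflueger's theorem says that the boxes whose inequality holds are obtained from the empty diagram by adding, for $j=1,\dots,g$ in turn, all addable boxes with $\langle x-y\rangle_j=\langle\xi_j\rangle_j$. The $j$th step is \eqref{rec}.

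We will use two consequences.
\begin{itemize}
\item[(R1)] $h_j(D)$ depends only on $\deg D$ and $x_1(D),\dots,x_j(D)$. If $x_i(D)\ne0$ for all $i>j$, then $h(D)=h_j(D)$.
\item[(R2)] A class $F$ of degree $g-1$ is effective if and only if $x_j(F)=0$ for some $j$.
\end{itemize}
For the ``if'' part of (R2), a class with $x_j(F)=0$ is represented by one point on each loop other than $\gamma_j$.

\subsection{Rank loci and their tropicalizations}\label{trop}
The Jacobian of $C$ has a uniformization $(\mathbb G_m^g)^\an/\Lambda$. By \cite{BR}, the specialization of divisor classes extends to a continuous surjection $\Trop\colon\Pic^d(C)^\an\to\Pic^d(\G)$. Up to translation, it is given by the valuations of the characters $u_1,\dots,u_g$ attached to the loops. So the fiber $\cU_D$ over a $G$-rational class $D$ is an affinoid domain. After choosing a base point in it, its algebra is $K\langle u_1^{\pm1},\dots,u_g^{\pm1}\rangle$.

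For an irreducible closed subvariety $Z\subset\Pic^d(C)$, the set $\Trop(Z)=\Trop(Z^\an)$ is a finite union of $G$-rational polytopes of dimension $\dim Z$ \cite[\S6]{Gub}. Each $G$-rational $D\in\Trop(Z)$ is the image of a $K$-point of $Z$, by the Nullstellensatz for $Z^\an\cap\cU_D$. The specialization lemma \cite{Bak} states that $h^0(\cL)\le h(\Trop\cL)$.

\begin{defn}
Finitely many divisors $\cE_i$ on $C$ and integers $s_i$ define a \textbf{rank locus}
\begin{align*}
W(C)&=\{\cL\in\Pic^d(C):h^0(\cL+\cE_i)\ge s_i\text{ for all }i\},\\
W(\G)&=\{D\in\Pic^d(\G):h(D+E_i)\ge s_i\text{ for all }i\}.
\end{align*}
Let $T$ be a maximal torus of $W(\G)$. A point of $T$ is \textbf{regular} if $W(\G)$ coincides with $T$ near it. We say that $T$ \textbf{lifts} if $T\subset\Trop(W(C))$.
\end{defn}

By Proposition \ref{rank}, $W(\G)$ is a finite union of coordinate tori, so the regular points are open and dense in $T$. The set $\Trop(W(C))$ is closed and contained in $W(\G)$. Hence $T$ lifts as soon as a dense set of its points do, and then every $G$-rational class in $T$ is the image of a $K$-point of $W(C)$.

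\subsection{Profiles}\label{profiles}
Fix a degree $d$, a finite set $I$, points $\cY_b\in C(K)$ for $b\in\mZ$, and divisors $\cE_{a,b}$ for $(a,b)\in I\times\mZ$, such that
$$\cE_{a,b}-\cE_{a,b+1}=\cY_b.$$
Write $y_b$ and $E_{a,b}$ for the specializations, and put $\chi(a,b)=d+\deg E_{a,b}-g+1$.

\begin{defn}
A \textbf{profile} is a function $s\colon I\times\mZ\to\mZ$ with $s(a,b)-s(a,b+1)\in\{0,1\}$ that agrees with $\max(0,\chi)$ for $|b|\gg0$. A pair $(a,b)$ is
\begin{itemize}
\item a \textbf{corner} of $s$ if $s(a,b-1)=s(a,b)=s(a,b+1)+1$;
\item a \textbf{notch} of $s$ if $s(a,b-1)-1=s(a,b)=s(a,b+1)$.
\end{itemize}
\end{defn}

For fixed $a$, the numbers $s(a,b)-\max(0,\chi(a,b))$ are the lengths of the diagonals of a Young diagram. Corners correspond to its removable boxes and notches to its addable boxes. Classes $\cL$ and $D$ of degree $d$ have profiles $s_\cL(a,b)=h^0(\cL+\cE_{a,b})$ and $s_D(a,b)=h(D+E_{a,b})$. Put
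$$W^s(C)=\{\cL:s_\cL\ge s\},\qquad W^s(\G)=\{D:s_D\ge s\}.$$

\begin{lem}\label{corners}
Let $s$ and $t$ be profiles.
\begin{enumerate}
\item If $t\ge s$ at the corners of $s$, then $t\ge s$. In particular, $W^s$ is a rank locus.
\item Let $X$ be a set of corners of $s$, and let $s^-$ be obtained from $s$ by subtracting $1$ on $X$. Then $s^-$ is a profile. If $t\ge s^-$ and $t$ has no notch in $X$, then $t\ge s$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) says that a Young diagram containing the removable boxes of another contains all of it. For (2), the pairs $(a,b)$ and $(a,b+1)$ are never both corners, so $s^-$ is a profile. Suppose that $t\ge s^-$ and $t(a,b)<s(a,b)$. Then $(a,b)\in X$ and $t(a,b)=s(a,b)-1$. Moreover $t(a,b-1)\ge s(a,b-1)=t(a,b)+1$ and $t(a,b+1)\ge s(a,b+1)=t(a,b)$. So $(a,b)$ is a notch of $t$.
\end{proof}

If $W^s(\G)=\Pic^d(\G)$, then $s=\max(0,\chi)$, because this is the profile of a general class. In that case $W^s(C)=\Pic^d(C)$. So a maximal torus with $J(T)=\emptyset$ always lifts, and this will start our inductions.

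\section{Local properties of rank loci}\label{local}

In this section we construct local equations for an arbitrary rank locus. For $W^r_d$ on a generic chain, the corresponding statements are in \cite[\S\S2--3]{CJP} and \cite[Proposition 3.2]{He}. Let $\Theta=W^0_{g-1}(C)$.

\begin{lem}\label{theta}
Let $F\in\Pic^{g-1}(\G)$ be $G$-rational and let $Z=\{j:x_j(F)=0\}$. Then $\Theta^\an\cap\cU_F$ is the zero divisor of some $\theta\in R\langle u_1^{\pm1},\dots,u_g^{\pm1}\rangle$ whose reduction has the form
$$\sum_{S\subset Z}c_S\prod_{j\in S}u_j,\qquad c_S\in\kappa^\times.$$
\end{lem}
\begin{proof}
The pullback of a translate of $\Theta$ to $(\mathbb G_m^g)^\an$ is the divisor of the Riemann theta series $\sum_{n\in\mZ^g}a_nu^n$ \cite{FRSS}. The valuation of the period pairing is the edge length pairing on $H_1(\G,\mZ)$ \cite[Theorem 2.9]{BR}, which is diagonal in the basis of loops. So we may take $\val(a_n)=\frac12\sum_j\ell_jn_j^2$.

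On the fiber $\val(u)=t$, the terms of least valuation are those in which each $n_j$ is an integer nearest to $-t_j/\ell_j$. There are two consecutive choices for $n_j$ if $t_j\in\ell_j(\mZ+\frac12)$, and one otherwise. Hence $\Trop(\Theta)$ is a union of hyperplanes $\{x_j=c_j\}$, one for each $j$. By (R2) and specialization, every $c_j$ is $0$. Dividing the series by a suitable term on $\cU_F$ gives $\theta$.
\end{proof}

Call $\theta_j\in R\langle u_1^{\pm1},\dots,u_g^{\pm1}\rangle$ a \textbf{$j$th coordinate equation} if its reduction is $u_j-\bar c_j$ for some $c_j\in R^\times$. Lemma \ref{theta} gives one when $Z=\{j\}$. Given such equations for $j\in J$, consider the substitution $u_j\mapsto\theta_j+c_j$ for $j\in J$, fixing the other variables. It is congruent to the identity modulo an element of positive valuation, so it is an automorphism. Therefore:
\begin{itemize}
\item[(R3)] The common zero locus of coordinate equations $\theta_j$, $j\in J$, projects isomorphically onto the affinoid torus with coordinates $u_i$, $i\notin J$. In particular it is nonempty and irreducible of dimension $g-|J|$.
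\end{itemize}

\begin{lem}\label{separate}
Let $D,D'\in\Pic^d(\G)$ differ only in the coordinate $x_j$, and let $E$ be a divisor with $r:=h(D'+E)<h(D+E)$. Then there are effective divisors $A,B$ supported on the vertices, with $\deg A=r$, such that the classes
$$F=D+E-A+B,\qquad F'=D'+E-A+B$$
have degree $g-1$, $F'$ is not effective, and $x_i(F)=0$ exactly for $i=j$.
\end{lem}
\begin{proof}
The vertex set of a model without loop edges is rank-determining \cite{Luo}. That is, any class $N$ becomes non-effective after subtracting a suitable effective divisor of degree $h(N)$ supported on the vertices. Apply this to $D'+E$ to obtain $A$. By Riemann--Roch \cite{MZ}, the class $N=K_\G-(D'+E-A)$ has $h(N)=\deg N-g+1$. Apply it again to $N$ to obtain $B$. Then $N-B$ is non-effective of degree $g-1$, and so is its dual $F'$.

By (R2), $x_i(F)=x_i(F')\ne0$ for $i\ne j$. Since $h(D+E)>r$, the class $F$ is effective. Hence $x_j(F)=0$.
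\end{proof}

\begin{prop}\label{localprop}
Let $T$ be a maximal torus of a rank locus $W(\G)$, and let $D\in T$ be regular and $G$-rational. There are coordinate equations $\theta_j$, $j\in J(T)$, whose common zero locus $Y\subset\cU_D$ contains $W(C)^\an\cap\cU_D$. If $T$ lifts, the two are equal. In particular, an isolated point of $W(\G)$ has at most one preimage in $W(C)^\an$.
\end{prop}
\begin{proof}
Let $j\in J(T)$, and change $x_j(D)$ slightly to get $D'$. Then $D'\notin W(\G)$, so $h(D'+E_i)<s_i\le h(D+E_i)$ for some $i$. Take $A,B$ from Lemma \ref{separate} and lift them to effective divisors $\cA,\cB$. As $\deg\cA<s_i$, the translate
$$\Theta_j=\{\cL:\cL+\cE_i-\cA+\cB\in\Theta\}$$
contains $W(C)$. By Lemma \ref{theta}, it is cut out on $\cU_D$ by a $j$th coordinate equation. This proves the containment, and the last assertion follows from (R3).

Suppose that $T$ lifts. Let $W'$ be the union of the components of $W(C)$ of dimension at least $\dim T$. The tropicalizations of the other components are nowhere dense in $T$, so $T\subset\Trop(W')$. Thus $(W')^\an\cap\cU_D$ is a nonempty affinoid domain in $(W')^\an$, and has dimension at least $\dim T$. It is Zariski closed in $Y$, which is irreducible of dimension $\dim T$. Hence it equals $Y$.
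\end{proof}

The next proposition is not used later. It shows that the lifts in this paper do not require an algebraically closed field.

\begin{prop}\label{descent}
Suppose that $K$ is the completed algebraic closure of a complete field $K_0$ with infinite residue field and value group $G_0$. Suppose that $C$ and the $\cE_i$ are defined over $K_0$, that $C$ has totally split reduction over $K_0$, and that the edge lengths of $\G$ lie in $G_0$. If a maximal torus $T$ of $W(\G)$ lifts, then every $G_0$-rational $D\in T$ is the image of a $K_0$-point of $W(C)$.
\end{prop}
\begin{proof}
Since the residue field is infinite, every $G_0$-rational point of $\G$ lifts to $C(K_0)$. So $\cU_D$ and its coordinates are defined over $K_0$. Construct the $\Theta_j$, $j\in J=J(T)$, at a regular point of $T$ as above, with $\cA$ and $\cB$ defined over $K_0$. The ring $K_0\langle u_1^{\pm1},\dots,u_g^{\pm1}\rangle$ is factorial, so $\Theta_j$ has an equation $\theta_j$ on $\cU_D$ over $K_0$.

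The coordinates indexed by $J$ are constant on $T$. By Lemma \ref{theta}, we may therefore normalize $\theta_j$ to have the same reduction as $a_ju_j-b_j$. Here $a_j,b_j$ are polynomials over the valuation ring of $K_0$ in the variables $u_i$, $i\notin J$, and have nonzero reductions. Let $\varphi=\prod a_jb_j$ and $V=\{|\varphi|=1\}\subset\cU_D$. As in (R3), the common zero locus $Y$ of the $\theta_j$ in $V$ projects isomorphically onto the domain $|\varphi|=1$ in the torus with coordinates $u_i$, $i\notin J$. So $Y$ is irreducible over $K$ of dimension $\dim T$, and it has $K_0$-points.

As in the previous proof, $Y\subset W(C)^\an$ will follow once $(W')^\an$ meets $V$. Choose $D_n\to D$ in $T$ such that $\varphi$ has a single dominant monomial over each $D_n$, and choose $z_n\in(W')^\an$ over $D_n$. Then $|\varphi(z_n)|\to1$. By compactness the $z_n$ have a cluster point in $(W')^\an$, and it lies in $V$.
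\end{proof}

\section{Lifting one loop at a time}\label{step}

We keep the notation of \S\ref{profiles}. Let $s$ be a profile, let $T$ be a maximal torus of $W^s(\G)$ with $J(T)\ne\emptyset$, and let $j=\max J(T)$. Call a pair $(a,b)$ \textbf{active} if $x_j(D+E_{a,b})=0$ for $D\in T$. Let $X$ be the set of active corners of $s$, and let $s^-$ be obtained from $s$ by subtracting $1$ on $X$. Let $T^-\supset T$ be the coordinate torus obtained by freeing $x_j$. We consider the condition
\begin{equation}\label{position}
\pi_j(y_{b-1})\ne v_j\quad\text{and}\quad\pi_j(y_b)\ne v_j\qquad\text{for all }(a,b)\in X.
\end{equation}

\begin{lem}\label{tropstep}
Assume \eqref{position}. Then $T^-$ is a maximal torus of $W^{s^-}(\G)$, and a dense open subset of $T$ consists of regular points of $T^-$. In particular $X\ne\emptyset$.
\end{lem}
\begin{proof}
Let $N$ consist of the inactive corners of $s$ and the pairs $(a,b\pm1)$ with $(a,b)\in X$. It contains all corners of $s^-$, and $s^-=s$ on $N$. By \eqref{shift} and \eqref{position}, no element of $N$ is active. Let $\Omega$ be the open set of classes $D$ such that $x_i(D+E_{a,b})\ne0$ whenever $i\ge j$ and $(a,b)\in N$, or $i>j$ and $(a,b)\in X$. It meets $T$ and $T^-$ in dense subsets.

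By Lemma \ref{corners} and (R1), a class $D\in\Omega$ lies in $W^{s^-}(\G)$ if and only if
\begin{equation}\label{early}
h_{j-1}(D+E_{a,b})\ge s(a,b)\quad\text{for all }(a,b)\in N.
\end{equation}
Suppose in addition that $x_j(D)=x_j(T)$, and let $(a,b)\in X$. By \eqref{position}, the points $y_{b-1}$, $y_b$ and $Q$ have the same image under $\pi_i$ for $i<j$. So \eqref{rec} and (R1) give
$$h(D+E_{a,b})=\min\{h_{j-1}(D+E_{a,b+1})+1,\ h_{j-1}(D+E_{a,b-1})\}.$$
As $(a,b)$ is a corner, this is at least $s(a,b)$ exactly when the inequality in \eqref{early} holds at $(a,b\pm1)$. Hence such a class $D$ lies in $W^s(\G)$ if and only if \eqref{early} holds.

Condition \eqref{early} does not involve $x_j$. So a class in $\Omega$ lies in $W^{s^-}(\G)$ if and only if resetting its $j$th coordinate to $x_j(T)$ gives a class in $W^s(\G)$. It follows that $T^-\cap\Omega$, and hence $T^-$, lies in $W^{s^-}(\G)$. It also follows that $W^{s^-}(\G)$ coincides with $T^-$ near every regular point of $T$ in $\Omega$. Finally, if $X$ were empty, then $s^-=s$ and $T$ would not be maximal.
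\end{proof}

Call $(a,b)$ and $(a',b')$ \textbf{comparable} if $\cY_{b-1}=\cY_{b'-1}$, $\cY_b=\cY_{b'}$, and one of $\pm(\cE_{a',b'}-\cE_{a,b})$ is linearly equivalent to an effective divisor containing neither $\cY_{b-1}$ nor $\cY_b$.

\begin{lem}\label{basepoint}
For $\cL\in\Pic^d(C)$, a corner of $s_\cL$ is never comparable to a notch of $s_\cL$.
\end{lem}
\begin{proof}
Let $(a,b)$ be a corner and $(a',b')$ a comparable notch. Then $\cY_b$ is a base point of $\cL+\cE_{a',b'}$ but not of $\cL+\cE_{a,b}$. Likewise $\cY_{b-1}$ is a base point of $\cL+\cE_{a,b-1}$ but not of $\cL+\cE_{a',b'-1}$. Adding an effective divisor creates no base point outside its support. So the first statement excludes the sign $+$ in the definition, and the second excludes the sign $-$.
\end{proof}

\begin{thm}\label{liftstep}
Assume that \eqref{position} holds and that any two elements of $X$ are comparable. If $T^-$ lifts to $W^{s^-}(C)$, then $T$ lifts to $W^s(C)$.
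\end{thm}
\begin{proof}
It suffices to lift a general $G$-rational $D\in T$. By Lemma \ref{tropstep}, we may take $D$ regular for both $W^s(\G)$ and $W^{s^-}(\G)$. Change $x_j(D)$ slightly to get $D'$. Then $D'$ lies in $W^{s^-}(\G)$ but not in $W^s(\G)$. So there is $(a,b)\in X$ with
$$h(D'+E_{a,b})=r:=s(a,b)-1.$$
Let $A,B,F,F'$ be given by Lemma \ref{separate} for $E=E_{a,b}$.

There are only finitely many possibilities for $(a,b,A,B)$, and the coordinates $x_i$ with $i>j$ are free on $T$. As $D$ is general, these coordinates are nonzero on $F-y_b$ and $F+y_{b-1}$. So is $x_j$, by \eqref{position} and $x_j(F)=0$. The same holds with $F'$ in place of $F$, because $D'$ is close to $D$. Since $h(F')=0$, (R1) gives
\begin{equation}\label{bounds}
h(F-y_b)=h(F'-y_b)=0,\qquad h(F+y_{b-1})=h(F'+y_{b-1})\le1.
\end{equation}

Lift $A,B$ to effective divisors $\cA,\cB$ that avoid $\cY_{b-1}$ and $\cY_b$. Since $T^-$ lifts, Proposition \ref{localprop} shows that $W^{s^-}(C)^\an\cap\cU_D$ is the zero locus of coordinate equations indexed by $J(T)\setminus\{j\}$. By Lemma \ref{theta}, the condition $\cL+\cE_{a,b}-\cA+\cB\in\Theta$ is a $j$th coordinate equation on $\cU_D$. By (R3), it is satisfied by some $K$-point $\cL$ of $W^{s^-}(C)$ over $D$.

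We claim that $(a,b)$ is a corner of $s_\cL$. Choose a divisor $\cM$ in the class $\cL+\cE_{a,b}$, put $\cF=\cM-\cA+\cB$, and regard all spaces of sections as subspaces of $K(C)$. By \eqref{bounds}, specialization and the choice of $\cL$,
$$h^0(\cF-\cY_b)=0,\qquad h^0(\cF)=h^0(\cF+\cY_{b-1})=1.$$
Since $\deg\cA=r$, this gives $h^0(\cM-\cY_b)\le r$ and $h^0(\cM+\cY_{b-1})\le r+1$. Both are equalities, because $s_\cL\ge s^-$.

In particular there is a nonzero $\sigma\in H^0(\cM-\cA+\cY_{b-1})$. This space is contained in $H^0(\cF+\cY_{b-1})=H^0(\cF)$. As $\cB$ avoids $\cY_{b-1}$, we get
$$\sigma\in H^0(\cM-\cA+\cY_{b-1})\cap H^0(\cM-\cA+\cB)=H^0(\cM-\cA).$$
As $\cA$ avoids $\cY_b$, we also have $H^0(\cM-\cA)\cap H^0(\cM-\cY_b)\subset H^0(\cF-\cY_b)=0$. So $\sigma$ lies in $H^0(\cM)$ but not in $H^0(\cM-\cY_b)$. Hence $h^0(\cM)=r+1$, which proves the claim.

By Lemma \ref{basepoint}, $s_\cL$ has no notch in $X$. Lemma \ref{corners}(2) now gives $\cL\in W^s(C)$.
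\end{proof}

\section{Lifting divisors with ramification imposed at two points}\label{twopoints}

In this section we take $\cE_{a,b}=a\cP-b\cQ$, so that $\cY_b=\cQ$ for all $b$. If $k\ge2$, translation by $(k,k)$ preserves both $s_\tau$ and the class of $\cE_{a,b}$, and we take $I=\{0,\dots,k-1\}$. If $k=0$, then $\tau$ is a translation outside a finite interval, and we take a finite set $I$ such that $s_\tau(a,b)=\max(0,\chi(a,b))$ for $a\notin I$. In both cases $s=s_\tau|_{I\times\mZ}$ is a profile with $W^s=W^\tau$. Its corners are the pairs with $\tau(b)\le a<\tau(b-1)$.

\begin{proof}[Proof of Theorem \ref{main}]
We prove (1) and (2) by induction on $|J(T)|$. If $J(T)=\emptyset$, then $s_\tau$ has no corners, $\inv_k(\tau)=0$, and $T$ lifts. Otherwise let $j=\max J(T)$. Condition \eqref{position} holds because $\pi_j(Q)=w_j$. By \eqref{shift} we have $x_j(D+E_{a,b})=x_j(D)-b\delta_j$. So the active corners are those whose second entry lies in
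$$\Delta=\{b\in\mZ:\tau(b-1)>\tau(b)\text{ and }b\delta_j=x_j(T)\}.$$
This set is nonempty by Lemma \ref{tropstep}. It contains no two consecutive integers, since $\delta_j\ne0$. It is invariant under translation by $k$, since $kP\sim kQ$ gives $k\delta_j=0$. Let $n\ge1$ be the number of its classes modulo $k$, which for $k=0$ is its cardinality.

Let $\tau^-\in\Sigma_k$ be obtained from $\tau$ by exchanging $\tau(b-1)$ and $\tau(b)$ for all $b\in\Delta$. Its profile is $s^-$, and $\inv_k(\tau^-)=\inv_k(\tau)-n$. By Lemma \ref{tropstep} and induction,
\begin{equation}\label{length}
|J(T)|=|J(T^-)|+1\le\inv_k(\tau^-)+1=\inv_k(\tau)-n+1\le\inv_k(\tau).
\end{equation}
This proves (1).

Suppose that equality holds throughout \eqref{length}. Then $n=1$, and $T^-$ lifts by induction. Any two active corners $(a,b)$ and $(a',b')$ have $b\equiv b'\pmod k$. So $\cE_{a',b'}-\cE_{a,b}$ is linearly equivalent to a multiple of $\cP$, and the corners are comparable. By Theorem \ref{liftstep}, $T$ lifts. If $T$ is a point, it is isolated, and the lift is unique by Proposition \ref{localprop}. This proves (2).

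For (3), let $k=0$, and let $\tau$ be a translation outside an interval of length $N$. The same is then true of every permutation met in the induction. Take a chain $\G'$ with edge lengths in $G$ and all torsion orders larger than $N$. On $\G'$ we have $n=1$ at every step, so all maximal tori of $W^\tau(\G')$ have dimension $g-\inv_0(\tau)$. There is a twice-marked curve $C'$ with skeleton $\G'$ \cite[Theorem 3.24]{ABBR}. By \S\ref{trop}, every component of $W^\tau(C')$ has dimension at most $g-\inv_0(\tau)$. By semicontinuity, this bound holds on a dense Zariski open subset of the irreducible moduli space $M_{g,2}$.

The dual graph of the stable reduction and the thicknesses of its nodes are locally constant in the valuation topology of $M_{g,2}(K)$. So the marked curves with skeleton $(\G,P,Q)$ form a nonempty open set in that topology, and are therefore Zariski dense. One of them satisfies the bound. For this curve, $\Trop(W^\tau(C))$ is nowhere dense in $T$.
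\end{proof}

\begin{proof}[Proof of Corollary \ref{onepoint}]
Let $\lambda$ be the Young diagram with rows $g-d+r+\alpha_i$, so that $g-|\lambda|=\rho(g,r,d)-\sum\alpha_i$. Let $s$ be the profile of $\lambda$ for the twists $-b\cQ$, so that $W^s=W^{r,\alpha}_d$. Let $\tau$ map $\{b:s(b)>s(b+1)\}$ increasingly onto $\mZ_{\le0}$, and its complement increasingly onto $\mZ_{>0}$. Then $\inv_0(\tau)=|\lambda|$, and
$$s_\tau(a,b)=\begin{cases}\max(0,s(b)+a)&\text{if }a\le0,\\ \max(s(b),\chi(a,b))&\text{if }a\ge0.\end{cases}$$
The conditions with $a\ne0$ follow from those with $a=0$, on both $C$ and $\G$. Hence $W^\tau=W^{r,\alpha}_d$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
By \cite[Theorem A]{Pf2}, there is $\tau\in\Sigma_k$ with $h(D+aP-bQ)=s_\tau(a,b)$ for all $a,b$. Since every $m_j$ equals $k$, we have $n=1$ at each step of \eqref{length}. So every maximal torus of $W^\tau(\G)$ has dimension $g-\inv_k(\tau)$, and $D$ lifts to some $\cL\in W^\tau(C)$. The ranks of the twists of $\cL$ are at least those of $D$, and specialization gives equality.
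\end{proof}

\section{Lifting divisors with imposed splitting type}\label{pencils}

Let $\G$ and $f$ be as in Theorem \ref{splitting}, and put $e=g-k+1$, so that $H=kw_e$. Enumerate the fiber of $f$ through $\cQ$, with multiplicities, as $\cY_0,\dots,\cY_{k-1}$, and set $\cY_{b+k}=\cY_b$. We take $I$ to be a single point and omit the index $a$. The twists then satisfy $\cE_b-\cE_{b+k}\sim\cH$. Since $\cH$ is base point free, any two indices congruent modulo $k$ are comparable.

The new difficulty is that the fiber may be spread over the last $k-1$ loops, so \eqref{position} can fail. We will reorder the fiber during the induction. The following lemma supplies the points we need.

\begin{lem}\label{fiber}
For each $j$, at least $\min(k,g-j+1)$ of the points $y_0,\dots,y_{k-1}$ satisfy $\pi_j(y_b)=w_j$, and at least $\min(k,g-j+2)$ satisfy $\pi_j(y_b)\ne v_j$.
\end{lem}
\begin{proof}
We use descending induction on $j$. Let $n$ be the number of points with $\pi_j(y_b)=w_j$. The first bound holds for $j=g$ because the fiber contains $\cQ$. For $j<g$ it follows from the second bound for $j+1$.

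If $n=k$, the second bound is clear. Otherwise $g-j+1\le n<k$, so $j>e$ and $\pi_j(H)=kv_j$. Thus $\sum_{b=0}^{k-1}(\pi_j(y_b)-v_j)=0$. But $n\delta_j\ne0$, since $0<n<k$ and $m_j$ is zero or at least $k$. So some point projects to neither $v_j$ nor $w_j$, and the second bound follows.
\end{proof}

\begin{prop}\label{window}
Let $s$ be a profile for some ordering of the fiber, and let $T$ be a maximal torus of $W^s(\G)$ with $J(T)\subset\{1,\dots,j\}$. Suppose there are integers $p<q$ such that
\begin{itemize}
\item[(a)] $q-p\le\min(k,g-j+1)$;
\item[(b)] every corner of $s$ lies in $[p,q]+k\mZ$;
\item[(c)] $\pi_j(y_b)=w_j$ for $p\le b<q$.
\end{itemize}
Then $T$ lifts.
\end{prop}
\begin{proof}
We use induction on $|J(T)|$, the case $J(T)=\emptyset$ being known. The hypotheses persist when $j$ decreases, so we may assume $j=\max J(T)$. The set $X$ of active corners is nonempty: otherwise \eqref{position} would hold vacuously, contradicting Lemma \ref{tropstep}.

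\emph{Step 1: $X$ lies in one class modulo $k$.} Suppose first that $\pi_j(y_b)\ne w_j$ for some $b$. Then $q-p<k$ by (c), and $j>e$ by Lemma \ref{fiber}. Since $\pi_j(H)=kv_j$, the function $b\mapsto x_j(D+E_b)$ has period $k$ for $D\in T$. On $[p,q]$ it is an arithmetic progression with difference $-\delta_j$ and at most $k$ terms, so it vanishes at most once there. The assertion follows from (b).

Suppose now that $\pi_j(y_b)=w_j$ for all $b$. Then the active indices are congruent modulo $m_j$, and we are done if $m_j=k$. If $j>e$, then $kv_j\sim\pi_j(H)\sim kw_j$, which forces $m_j=k$. As $\G$ is $k$-gonal, only the case $j<k$ remains.

In that case take a general $D\in T$. For $i\le j$, let $\lambda_i$ be the Young diagram of the profile $b\mapsto h_i(D+E_b)$. By \eqref{rec}, $\lambda_i$ is obtained from $\lambda_{i-1}$ by adding addable boxes whose diagonals are congruent modulo $m_i$. If $|\lambda_{i-1}|\le i-1$, its addable boxes lie on diagonals at most $i<k$ apart, so at most one is added. Hence $|\lambda_j|\le j<k$. By (R1) and Lemma \ref{corners}(1), the diagram of $s$ is contained in $\lambda_j$. Its corners are therefore less than $k$ apart, and only one is active.

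\emph{Step 2: arranging \eqref{position}.} Let $b_0\in[p,q]$ represent the class of $X$. If $q-p=k$ or $p<b_0<q$, then \eqref{position} follows from (c), and we leave $[p,q]$ unchanged.

Otherwise $q-p<k$ and $b_0\in\{p,q\}$. By (a), $q-p<\min(k,g-j+2)$. So Lemma \ref{fiber} provides a point among $y_q,\dots,y_{p+k-1}$ that does not project to $v_j$. We may permute $\cY_q,\dots,\cY_{p+k-1}$, and their translates by $k$, keeping $\cE_p$ fixed. This does not change $\cE_b$ for $b\in[p,q]+k\mZ$. By (b) and Lemma \ref{corners}(1), it changes none of $W^s(C)$, $W^s(\G)$ and $X$.

If $b_0=q$, put the chosen point in position $q$ and replace $[p,q]$ by $[p,q+1]$. If $b_0=p$, put it in position $p+k-1$, hence also in position $p-1$, and replace $[p,q]$ by $[p-1,q]$. In both cases \eqref{position} now holds.

\emph{Step 3: the induction.} By Lemma \ref{tropstep}, $T^-$ is a maximal torus of $W^{s^-}(\G)$. If $J(T^-)$ is empty, then $T^-$ lifts. Otherwise we check the hypotheses for $s^-$, $j-1$ and the new interval. Its length is at most $\min(k,g-j+2)$, which gives (a). Each corner of $s^-$ is a corner of $s$ or is congruent to $b_0\pm1$, which gives (b). A point with $\pi_j(y)\ne v_j$ has $\pi_{j-1}(y)=w_{j-1}$, which gives (c). So $T^-$ lifts by induction. The elements of $X$ are comparable by Step 1, and Theorem \ref{liftstep} shows that $T$ lifts.
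\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
Order the fiber so that $\cY_0=\cQ$, and take $\cE_0=0$. Given $D$, define
$$s(mk+i)=\max\{h(D-mH)-i,\ h(D-(m+1)H)\}\qquad(m\in\mZ,\ 0\le i<k).$$
Since $0\le h(D-mH)-h(D-(m+1)H)\le k$, this is a profile with $s(mk)=h(D-mH)$, and all its corners lie in $k\mZ$. By Lemma \ref{corners}(1), $D\in W^s(\G)$. Proposition \ref{window}, with $j=g$ and $[p,q]=[0,1]$, shows that every maximal torus of $W^s(\G)$ lifts. So $D$ has a lift $\cL$ with $h^0(\cL-m\cH)\ge h(D-mH)$ for all $m$. Specialization gives equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Only finitely many of the conditions defining $\overline W{}^\mu$ are nontrivial, so it is a rank locus. By Theorem \ref{splitting}, the closed set $\Trop(\overline W{}^\mu(C))$ contains all $G$-rational points of $\overline W{}^\mu(\G)$. These are dense, which proves surjectivity. If $g=|\mu|$, then $\overline W{}^\mu(\G)$ is finite by \cite[Theorem 1.2]{CPJ2}, and Proposition \ref{localprop} gives injectivity.
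\end{proof}

\begin{rem}
We justify the parenthetical statement in Theorem \ref{splitting}; compare \cite[\S2.3]{CPJ2}. By \cite[Theorem 1.4]{Pf1}, $W^1_k(\G)$ is the union of the tori attached to displacement tableaux $t$ with two rows of length $e$. The class $H$ belongs to the tableau with rows $1,\dots,e$ and $k,\dots,g$. If $g\ge2k-1$, any such $t$ repeats at least $2e-g=e-k+1\ge1$ symbols. A repetition $t(x,1)=t(x',2)$ requires $x-x'+1\ge k$, and then
$$x\le t(x,1)=t(x',2)\le x'+k-1\le x.$$
So every $x\in[k,e]$ occurs in a repetition, with $t(x,1)=t(x-k+1,2)=x$. This determines $t$, and $t$ uses all $g$ symbols. Hence $W^1_k(\G)=\{H\}$, and every pencil of degree $k$ on $C$ specializes to $H$.
\end{rem}

\end{document}
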